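# Exact Algorithms for Relative Survivable Network Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative Survivable Network Design (RSND) asks for a cheapest subgraph that keeps each demand pair connected after a bounded number of edge faults, whenever the input graph does. For a single demand of constant value $k$, Dinitz, Koranteng, Kortsarz and Nutov gave a $2^{O(k^2)}$-approximation, and left open whether even the case $k=3$ is in P.

We show that no approximation is needed. RSND with $q$ demands of value at most $k$ can be solved exactly and deterministically in time $N^{q^2 2^{O(k)}}$ on graphs of size $N$. Under the Exponential Time Hypothesis, the exponent must be exponential in $k$, even for one demand. We first give a lossless reduction from RSND to covering skew-supermodular functions with few terminals. We then prove that an optimal cover of such a function is a union of few min-cost flows.

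## 1 Introduction

In the Survivable Network Design problem (SND), each demand pair $s_i,t_i$ must stay connected after any set of fewer than $k_i$ edges fails. Jain [11] gave a 2-approximation for it. A single small cut in the input can make an SND instance infeasible. Dinitz, Koranteng and Kortsarz [5] therefore proposed to measure a solution against the input graph.

**Definition 1.** An instance of *Relative Survivable Network Design* (RSND) consists of a graph $G=(V,E)$, weights $w:E\to\mathbb Q_{\ge0}$, and demands $(s_i,t_i,k_i)$ for $i\in[q]$. A subgraph $H$ is feasible if, for every $i$ and every $F\subseteq E$ with $|F|<k_i$, the vertices $s_i,t_i$ are connected in $H\setminus F$ whenever they are connected in $G\setminus F$. The task is to find a feasible subgraph of minimum weight.

We write $k$-RSND when all $k_i\le k$, and SD-$k$-RSND when there is a single demand, of value $k$. Throughout, $N=|V|+|E|$, and running times omit a factor polynomial in the bit length of the weights.

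**The results of [6].** Dinitz, Koranteng, Kortsarz and Nutov gave a 2-approximation for 3-RSND and a $2^{O(k^2)}$-approximation for SD-$k$-RSND with constant $k$. They also showed that SD-3-RSND is equivalent to a special case of making four terminals 3-edge-connected. They noted that this problem was not known to be either in P or NP-hard.

**Later work.** Chekuri and Jain [3] gave a randomized $\tilde O(k^2\log^2 N)$-approximation for $k$-RSND in time $N^{O(k)}$. Kumar, Nan and Swamy [12] proved that single-demand RSND is APX-hard when $k$ is unbounded. They also gave a 2-approximation for a different, "cut-relative" model.

### 1.1 Our Results and Techniques

#### 1.1.1 SD-*k*-RSND

Our main theorem lowers the ratio $2^{O(k^2)}$ of [6] to 1, and allows any constant number of demands.

**Theorem 1.1.** *RSND with $q$ demands of value at most $k$ can be solved exactly by a deterministic algorithm in time $N^{q^2 2^{O(k)}}$. In particular, SD-$k$-RSND is in P for every fixed $k$.*

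The proof has two parts. Section 3 splits the graph along all small minimal cuts at once. Each resulting piece has few terminals and must cover a skew-supermodular function, independently of the other pieces. This extends the decomposition of [6] for $k=3$. It is analogous to the decomposition in [12], but needs a different uncrossing argument, because in RSND only cuts with connected sides impose constraints. As in [5, 6], we use important separators.

Section 4 solves the problem inside a piece, which we call Terminal Cover and define in Section 2.

**Theorem 1.2.** *Terminal Cover with terminal set $T$ and requirements at most $k$ can be solved exactly in time $N^{O(k^2|T|^2)}$.*

Ordinary SND with few terminals is a special case. Its minimal solutions split into few trees [7], and Zhao and Xiao [14] recently solved min-sum disjoint paths with $p$ pairs in time $N^{2^{O(p^2)}}$. Their theorem, combined with our Lemma 4.3, gives another route to polynomial time for Terminal Cover with fixed parameters. In Theorem 1.1, however, that route would give an exponent doubly exponential in $k$. We do not use it.

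#### 1.1.2 A Lower Bound

RSND with unbounded $q$ contains Steiner Forest. With one demand, the problem is already hard for logarithmic $k$, and the exponent $2^{O(k)}$ has the right form.

**Theorem 1.3.** *SD-$k$-RSND is NP-hard for $k=O(\log N)$ and weights in $\{0,1\}$. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $N^{O(2^{(1-\varepsilon)k})}$ for any $\varepsilon>0$.*

We do not settle whether time $g(k)\cdot N^{O(1)}$ is achievable. By Theorem 1.3, such a $g$ would have to be doubly exponential under ETH.

#### 1.1.3 *k*-RSND

As a by-product, the reduction extends the other main result of [6] to every constant $k$.

**Corollary 1.4.** *$k$-RSND, with any number of demands, has a deterministic 2-approximation running in time $N^{O(k)}$.*

## 2 Preliminaries

Graphs may have parallel edges, and we identify subgraphs with edge sets. In an RSND instance we may assume that $G$ is connected and that $s_i\ne t_i$.

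For a multiset $J$ of vertex pairs, $\delta_J(A)$ denotes those with exactly one end in $A$, and $d_J(A)=|\delta_J(A)|$. We write $\delta(A)$ for $\delta_G(A)$. An edge is *inside* $A$ if both its ends are in $A$.

A cut $\delta(A)$ is a **bond** if $G[A]$ and $G[V\setminus A]$ are nonempty and connected. It is an **$i$-bond** if it also separates $s_i$ from $t_i$.

**Lemma 2.1.** *If $P\subseteq B$ and $Q\subseteq V\setminus B$ are nonempty and induce connected subgraphs, then some bond contained in $\delta(B)$ has $P$ on one side and $Q$ on the other.*

*Proof.* Let $B'$ be the component of $G[B]$ containing $P$, and let $A$ be the component of $G-B'$ containing $Q$. Every other component of $G-B'$ is adjacent to $B'$. So $\delta(A)$ is a bond, and $\delta(A)\subseteq\delta(B')\subseteq\delta(B)$. ∎

Given $H\subseteq E$, call the edges of $E\setminus H$ *missing*. An $i$-bond is **violated** if it contains a missing edge and fewer than $k_i$ edges of $H$. The next lemma is Lemma A.1 of [6].

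**Lemma 2.2.** *$H$ is feasible if and only if no bond is violated.*

*Proof.* If $\delta(A)$ is violated, the fault set $\delta_H(A)$ shows that $H$ is infeasible.

Conversely, suppose $|F|<k_i$ and $F$ separates $s_i$ from $t_i$ in $H$ but not in $G$. Let $B$ be the component of $s_i$ in $H\setminus F$. Take an $s_it_i$-path in $G\setminus F$, let $x$ be its last vertex in $B$, and let $y$ be the next vertex. The edge $xy$ is missing. Apply Lemma 2.1 to $B$ and the part of the path from $y$ on. This gives an $i$-bond that contains $xy$ and whose $H$-edges lie in $F$. ∎

Two sets $A,B$ define four **corners**. These form two pairs of *opposite* corners, $\{A\cap B,\ V\setminus(A\cup B)\}$ and $\{A\setminus B,\ B\setminus A\}$. For either pair $K,K'$,
$$d_J(K)+d_J(K')=d_J(A)+d_J(B)-2\cdot\#\{\text{edges of }J\text{ joining the other two corners}\}.\tag{1}$$

**Definition 2.** Let $T\subseteq V$. A function $f:2^V\to\{0,\dots,k\}$ is a **$T$-requirement function** if:

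- $f(\emptyset)=0$, $f(S)=f(V\setminus S)$, and $f(S)$ depends only on $S\cap T$;
- (skew-supermodularity) whenever $f(A),f(B)>0$, some pair $K,K'$ of opposite corners has $f(K)+f(K')\ge f(A)+f(B)$.

A multigraph $J$ is a **cover** if $d_J(S)\ge f(S)$ for all $S$. In **Terminal Cover** we are given a weighted graph $G$ that covers $f$, and the values of $f$ on subsets of $T$. We seek a minimum-weight cover $H\subseteq E$.

We also need the bound of $4^p$ on the number of important $(s,C)$-cuts of size at most $p$ [4, Theorem 8.11]. We use it in the following form; each maximal set below is the $s$-side of such a cut.

**Lemma 2.3.** *Let $s\notin C$. Among the sets $A$ with $s\in A\subseteq V\setminus C$, $G[A]$ connected and $d_G(A)\le p$, at most $4^p$ are inclusion-maximal.*

## 3 Reducing RSND to Terminal Cover

### 3.1 Overview and Definitions

An $i$-bond is **small** if it has fewer than $k_i$ edges in $G$. Two vertices belong to the same **class** if no small bond separates them. Edges between different classes are **forced**. These are exactly the edges of small bonds.

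Fix a class $C$, and let $E_C^{\rm out}$ be the set of edges that are not inside $C$. The **terminals** $T_C$ are the vertices of $C$ that are ends of demands or of forced edges.

A pair $(A,i)$ is a **witness** for the set $A\cap C$ if one of $s_i,t_i$ is joined to $C$ by a path in $G[A]$, and the other by a path in $G[V\setminus A]$. Its *value* is $k_i-d_{E_C^{\rm out}}(A)$. For $S\subseteq C$, let $f_C(S)$ be the largest value of a witness for $S$, or 0 if there is no witness of positive value.

**Theorem 3.1.**

1. *$f_C$ is a $T_C$-requirement function on $C$, and $|T_C|\le qk4^k$.*
2. *$H$ is feasible if and only if it contains all forced edges and $H[C]$ covers $f_C$ for every class $C$.*
3. *The classes, and any value $f_C(S)$, can be computed in time $N^{O(k)}$.*

### 3.2 Uncrossing Connected Cuts

Ordinary uncrossing may disconnect a demand vertex from $C$. The following lemma avoids this. Indices are taken modulo 4.

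Let $U_0,\dots,U_3$ be sets with $U_{j+2}=V\setminus U_j$. Their corners are $K_j=U_j\cap U_{j+1}$, so $U_j=K_{j-1}\cup K_j$. Let $X\subseteq V$, and for each $j$ let $r_j$ be a vertex joined to $X$ by a path in $G[U_j]$.

For $K\in\{K_{j-1},K_j\}$, a **piece of $U_j$ at $K$** is a set $B\subseteq U_j$ such that:

- $B$ is a union of connected components of the graphs $G[K_{j-1}]$ and $G[K_j]$;
- $B\cap X=K\cap X$;
- $r_j$ is joined to $X$ by a path in $G[B]$.

Fix $F\subseteq E$ and numbers $\kappa_0=\kappa_2$ and $\kappa_1=\kappa_3$. The *value* of a piece $B$ of $U_j$ is $\kappa_j-d_F(B)$.

**Lemma 3.2.** *There are two pieces, at opposite corners, whose values sum to at least $(\kappa_0-d_F(U_0))+(\kappa_1-d_F(U_1))$.*

*Proof.* Let the *core* $Z_j$ be the union of the components of $G[K_j]$ that meet $X$. Say that $r_j$ *needs* a core if every path from $r_j$ to $X$ in $G[U_j]$ meets it. Such a path can be completed within the first core that it meets. So $r_j$ needs at most one core.

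*Case 1: some core $Z_j$ is needed by neither $r_j$ nor $r_{j+1}$.* Then $U_j\setminus Z_j$ and $U_{j+1}\setminus Z_j$ are pieces at $K_{j-1}$ and $K_{j+1}$. Compare their two cuts with those of $U_j$ and $U_{j+1}$. Only edges leaving $Z_j$ are affected, and none of these ends in $K_j$. An edge to $K_{j\pm1}$ is counted once before and once after. An edge to $K_{j+2}$ is counted twice before and not at all after. The bound follows.

*Case 2: every core is needed.* Then either $r_j$ needs $Z_j$ for all $j$, or $r_j$ needs $Z_{j-1}$ for all $j$. By symmetry, assume the former. Let $R_j$ be the component of $r_j$ in $G[U_j\setminus Z_j]$, or $\emptyset$ if $r_j\in Z_j$. It does not meet $X$, so $B_j=Z_j\cup R_j$ is a piece of $U_j$ at $K_j$. We claim that
$$\sum_{j}d_F(B_j)\le\sum_j d_F(U_j).$$

An edge inside a corner contributes nothing to either side. An edge between opposite corners contributes 4 to the right side.

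An edge $xy$ with $x\in K_{j-1}$ and $y\in K_j$ contributes 2 to the right side. It does not leave $B_{j+2}$. It leaves $B_j$ only if $y\in Z_j$, and it leaves $B_{j+1}$ only if $y\notin Z_j$. So it contributes at most 2 to the left side.

This proves the claim, and hence one of the pairs $(B_0,B_2)$ and $(B_1,B_3)$ satisfies the lemma. ∎

### 3.3 Proof of Theorem 3.1 and Corollary 1.4

**Part 1.** The empty set has no witness, and the complement of a witness is a witness of the same value. The paths of a witness can be stopped at their first vertex in $C$, which is a terminal. Non-terminals of $C$ meet no edge of $E_C^{\rm out}$. Hence $f_C(S)$ depends only on $S\cap T_C$.

Suppose $f_C(S_0),f_C(S_1)>0$, with best witnesses $(U_0,i_0)$ and $(U_1,i_1)$. Apply Lemma 3.2 with $X=C$ and $F=E_C^{\rm out}$. Take the ends of the two demands as the $r_j$, and their values as the $\kappa_j$. A piece $B$ of $U_j$ at $K$ is a witness for $K\cap C$, since $V\setminus B$ contains $U_{j+2}$ and hence the path from $r_{j+2}$ to $C$. This proves skew-supermodularity.

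Now let $xy$ be a forced edge with $y\in C$. It lies in a small bond, whose side $A$ containing $x$ is connected, avoids $C$, and contains an end $s$ of some demand. Enlarge $A$ to a maximal set as in Lemma 2.3, with $p=k-1$. The edge $xy$ still leaves it. There are at most $2q$ choices of $s$, so
$$|T_C|\le 2q+2q(k-1)4^{k-1}\le qk4^k.$$

**Part 2, only if.** By Lemma 2.2, a feasible $H$ contains all forced edges. Suppose $d_{H[C]}(S)<f_C(S)$, and let $(A,i)$ be a best witness for $S$. Then $d_H(A)<k_i$. Apply Lemma 2.1 to the two paths of the witness. We get an $i$-bond with fewer than $k_i$ edges of $H$ that separates two vertices of $C$. It is not small, so it is violated, a contradiction.

**Part 2, if.** Suppose $H$ satisfies the conditions but is infeasible. Choose a violated bond $\delta(U_0)$ with the fewest missing edges, say for demand $i_0$. Each missing edge is inside a class.

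Suppose first that all its missing edges are inside one class $C$. Then $(U_0,i_0)$ is a witness for $U_0\cap C$, and
$$d_{H[C]}(U_0\cap C)<k_{i_0}-d_{E_C^{\rm out}}(U_0)\le f_C(U_0\cap C),$$
a contradiction.

Otherwise, some small bond $\delta(U_1)\subseteq H$ has missing edges of $\delta(U_0)$ on both of its sides. Let $X$ be the set of ends of the missing edges of $\delta(U_0)$. It meets all four corners. Apply Lemma 3.2 with $F=H$ and with the demands of the two bonds. Both bonds have positive value. So some piece $B$, say of $U_j$ at $K$, has $d_H(B)<\kappa_j$.

Take a path in $G[B]$ from $r_j$ to some $x\in X$, and a missing edge $xy\in\delta(U_0)$. Since $B\cap X\subseteq K$, we have $y\notin B$. We claim that $y$ is joined to $r_{j+2}$ outside $B$.

This is clear if $y\in U_{j+2}$, which is connected. Otherwise $y$ lies in the other corner $K'$ of $U_j$, in a component of $G[K']$ that is disjoint from $B$. The second of the four sets that contains $K'$ is connected, and it also contains a nonempty corner of $U_{j+2}$. So this component is adjacent to $U_{j+2}$, and the claim follows.

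Lemma 2.1 now gives a violated bond that is contained in $\delta(B)$ and contains $xy$. We have $\delta(B)\subseteq\delta(U_0)\cup\delta(U_1)$. So every missing edge of the new bond belongs to $\delta(U_0)$ and has an end in $B\cap X\subseteq K$. All of them therefore lie on one side of $\delta(U_1)$, which contradicts the choice of $U_0$.

**Part 3.** To find the small bonds, enumerate all sets of fewer than $k$ edges.

Next, $f_C(S)$ is the maximum of 0 and the numbers $k_i-|F|$ over all $i$ and all $F\subseteq E_C^{\rm out}$ with $|F|<k_i$ for which the graph $(V,E_C^{\rm out}\setminus F)$ satisfies two conditions:

- no component meets both $S$ and $C\setminus S$;
- one of $s_i,t_i$ lies in a component meeting $S$, and the other in a component meeting $C\setminus S$.

Indeed, a witness gives $F=\delta_{E_C^{\rm out}}(A)$. Conversely, the union of the components meeting $S$ is a witness. ∎

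**Proof of Corollary 1.4.** Iterative rounding finds a 2-approximate cover of any function as in Definition 2, given a separation oracle for the cut LP [11]. Its analysis uncrosses only sets of positive requirement; see also [8]. By Theorem 3.1, it suffices to separate the constraints $x(\delta_{G[C]}(S))\ge f_C(S)$.

Enumerate all $i$ and $F$ with $|F|<k_i$ such that $s_i,t_i$ lie in distinct components of $(V,E_C^{\rm out}\setminus F)$, both meeting $C$. Identify vertices of $C$ that share a component. Then check that the minimum $x$-cut in $G[C]$ between the components of $s_i$ and $t_i$ is at least $k_i-|F|$. ∎

## 4 Solving Terminal Cover Exactly

### 4.1 Preprocessing and Tight Sets

**Degrees.** We may assume that non-terminals have degree at most 3. Replace a non-terminal of degree $d\ge4$ by $d$ paths with $d-1$ vertices each. Attach one original edge to the first vertex of each path. Join every two paths by an edge, using a different vertex of a path for each such edge. All new edges have weight 0.

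Contracting the gadgets turns a cover into a cover. Conversely, an old cover together with all gadget edges is a cover. Indeed, suppose a cut has $a\le d/2$ of the first vertices of a gadget on one side. Then it contains at least $a$ gadget edges, so moving the whole gadget to the other side does not enlarge it.

**Weights.** Scale the weights to integers, and replace the weight of the $j$-th edge by $2^{|E|}w(e)+2^{j-1}$. All weights are now positive, and distinct edge sets have distinct weights. For the rest of this section, $H$ is the unique optimal cover. It is also optimal for the original weights.

Below, covers may contain auxiliary edges that are not in $E$. A set $S$ is **deficient** in $J$ if $d_J(S)<f(S)$, and **tight** if $d_J(S)=f(S)>0$.

**Lemma 4.1.**

1. *If $A,B$ are tight in a cover $J$, then two opposite corners satisfy $d_J=f$, and no edge of $J$ joins the other two. In particular, for an edge $uv$ of $J$, the tight sets that contain $u$ and avoid $v$ are closed under union and intersection.*
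2. *If $A$ is deficient and $B$ is tight in $J$, then some corner is deficient.*
3. *Suppose $J+xv$ is a cover but $J$ is not. Then the deficient sets of $J$ that avoid $v$ are exactly the tight sets of $J+xv$ that contain $x$ and avoid $v$. There is a smallest such set $Y$, and $J+zv$ is a cover for every $z\in Y$.*

*Proof.* Parts 1 and 2 follow from (1) and skew-supermodularity. In part 3, every deficient set lacks exactly one edge and is crossed by $xv$. The set $Y$ exists by part 1. An edge $zv$ with $z\in Y$ crosses every deficient set. ∎

For $S\subseteq S'$, a **slab edge** is an edge that is inside neither $S$ nor $V\setminus S'$.

**Lemma 4.2 (Rerouting).** *Let $S\subseteq S'$ be tight sets of a cover $J$ with the same terminals, and let $r=f(S)$. Let $J'$ differ from $J$ only in slab edges. Suppose every vertex outside $S'\setminus S$ has the same degree in $J'$ as in $J$, and $J'$ has $r$ edge-disjoint paths from $S$ to $V\setminus S'$. Then $J'$ is a cover.*

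*Proof.* Every subset of $S$ or of $V\setminus S'$ has the same cut size in $J'$ as in $J$. So no such set is deficient, and $S,S'$ are tight in $J'$.

Suppose $J'$ has a deficient set. Applying Lemma 4.1(2) with $S$ gives a deficient set $Y\subseteq V\setminus S$. Now consider the corners of $Y$ and $S'$. The corner $Y\cap S'$ has no terminals. The corner $S'\setminus Y$ has requirement $r$ and is crossed by the $r$ paths. The other two are subsets of $V\setminus S'$. None is deficient, contradicting Lemma 4.1(2). ∎

A **lane** is a path in $H$ whose interior vertices are non-terminals of degree 2 in $H$.

**Lemma 4.3.**

1. *If $S\subseteq S'$ are tight in $H$ and have the same terminals, then the slab edges of $H$ form $f(S)$ edge-disjoint lanes from $S$ to $V\setminus S'$, with interiors in $S'\setminus S$.*
2. *$H$ is a union of at most $2k|T|$ lanes.*

*Proof.* (1) Menger's theorem gives $f(S)$ edge-disjoint paths from $S$ to $V\setminus S'$ with interiors in $S'\setminus S$. They use all of $\delta_H(S)$ and $\delta_H(S')$. By Lemma 4.2 and optimality, $H$ has no other slab edge. Interior vertices have even degree at most 3, so the paths are lanes.

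(2) This is the usual uncrossing argument [11]. Two sets *cross* if all four corners are nonempty. Let $\mathcal L$ be a maximal family of pairwise non-crossing tight sets.

Suppose $e\in H$ leaves no member of $\mathcal L$. By optimality $e$ leaves some tight set. Choose such a set $Y$ crossing the fewest members of $\mathcal L$. It crosses some $S\in\mathcal L$. The ends of $e$ lie in two non-opposite corners of $Y$ and $S$, so by Lemma 4.1(1), $e$ leaves a tight corner. This corner does not cross $S$, and each member of $\mathcal L$ that crosses it also crosses $Y$. This contradicts the choice of $Y$.

So every edge of $H$ leaves a member of $\mathcal L$. Complement members so that all avoid one fixed terminal. The family is then laminar, and its members have at most $2|T|$ distinct intersections with $T$. Members with the same intersection form a chain. Apply part 1 to the smallest and largest member of each chain. ∎

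### 4.2 Structure Theorem

**Definition 3.** Choose a set $R$ of at most $2k$ edges, a list of at most $k$ sources, and a list of equally many sinks, with repetitions allowed. Consider the integral unit-capacity flows in $G\setminus R$ in which each source supplies one unit and each sink absorbs one. If such a flow exists, let $W$ be the support of the cheapest one. Then $R\cup W$ is a **block**.

**Theorem 4.4 (Structure Theorem).** *$H$ is a union of at most $2k|T|^2$ blocks.*

Fix a lane $v_0v_1\dots v_L$, and write $e_i=v_iv_{i+1}$. We will cover it by $|T|$ blocks contained in $H$. The idea is to detach $e_i$ from $v_i$ and track where its loose end can be moved at no extra cost, somewhat as in Lin–Kernighan search [13].

**Definition 4.** Let $Y$ be tight in $H$, with $v_i\in Y$ and $v_{i+1}\notin Y$. A **variant at $z\in Y$** is a set $J\subseteq E$ such that:

- $J$ differs from $H-e_i$ only in edges inside $Y$;
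- $w(J)\le w(H-e_i)$;
- $J+zv_{i+1}$ is a cover.

The set $Y$ is **$i$-flexible** if it has a variant at every $z\in Y$.

Every superset of $Y$ has the same cut size in $J+zv_{i+1}$ as in $H$. We use this repeatedly.

**Lemma 4.5.** *Let $Y$ be an inclusion-maximal $i$-flexible set, and let $J$ be a variant at $y\in Y$. If $yx\in E\setminus H$ and $x\notin Y$, then $w(J)+w(yx)>w(H-e_i)$.*

*Proof.* Suppose not. Put $v=v_{i+1}$ and $J'=J+yx\subseteq E$. Since $w(J')<w(H)$, the set $J'$ is not a cover. But $J'+xv$ is a cover, because $J+yv$ is. Let $Y'$ be the set given by Lemma 4.1(3) for $J'$. Then $x\in Y'$, and $J'+zv$ is a cover for all $z\in Y'$.

The set $Y'$ is also deficient in $J$. So it contains $y$ and is tight in $J+yv$, as is $Y$. By Lemma 4.1(1), $Y\cup Y'$ is tight in $J+yv$, and hence in $H$.

For the set $Y\cup Y'$, the old variants serve the vertices of $Y$, and $J'$ serves the vertices of $Y'$. So $Y\cup Y'$ is $i$-flexible, contradicting maximality. ∎

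The next lemma is the main step. It says that a block extends along the lane until the loose end can reach a new terminal.

**Lemma 4.6.** *Let $S$ be $i$-flexible. Then for some $j>i$ there is a block contained in $H$ that contains $e_i,\dots,e_{j-1}$, and either $j=L$ or some $j$-flexible set has more terminals than $S$.*

*Proof.* If $i=L-1$, take the block $\{e_i\}$. So assume $i<L-1$.

**The slab.** The tight sets of $H$ with the same terminals as $S$ are the minimum cuts between $S\cap T$ and $T\setminus S$. Hence there is a largest one, $S^+$. Put $M=S^+\setminus S$ and $r=f(S)$. By Lemma 4.3(1), the slab edges of $H$ form $r$ paths. We direct them from $S$ to $V\setminus S^+$ and call them the *flow paths*.

For $i<l<L$, let $S_l=S\cup\{v_{i+1},\dots,v_l\}$. By induction, $S_l$ is tight and avoids $v_{l+1}$. Indeed, adding the degree-2 non-terminal $v_l$ preserves the cut size, unless $v_{l+1}$ is already in the set, in which case the set would become deficient. Thus $v_{i+1},\dots,v_{L-1}\in M$, and one flow path begins with $e_i,\dots,e_{L-1}$.

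**The residual graph.** Define a digraph $D$ on $M\cup\{\sigma,\tau\}$, where $\sigma$ represents $S$ and $\tau$ represents $V\setminus S^+$. It has two kinds of arcs.

- For each edge of $E\setminus H$, and each ordering $x,y$ of its ends with $x\in S^+$ and $y\notin S$, there is a *forward* arc $x\to y$ of length $w(xy)$.
- For $e_i$, and for each flow-path edge inside $M$, there is a *backward* arc against the direction of flow. Its length is minus the weight of the edge.

No arc leaves $\tau$, and only the reverse of $e_i$ enters $\sigma$.

**Claim.** *$D$ has no negative cycle. Moreover, let $Q$ be a simple path in $D-\tau$ starting at $v_l$, where $i<l<L$. Let $y$ be its last vertex, or any vertex of $S$ if $Q$ ends at $\sigma$. Then some $J\subseteq E$ differs from $H-e_l$ only inside $S\cup V(Q)$, has $w(J)\le w(H-e_l)+\operatorname{len}(Q)$, and makes $J+yv_{l+1}$ a cover.*

*Proof of the claim.* If $Q$ avoids $\sigma$, start from the cover $H$. Otherwise, let $z\in S$ be the end of the edge by which $Q$ leaves $\sigma$, or $z=y$ if $Q$ ends there. Start from the cover $J_z+zv_{i+1}$, where $J_z$ is a variant at $z$. Let the auxiliary edge $zv_{i+1}$ take the role and the weight of $e_i$. In both cases the starting cover weighs at most $w(H)$, the sets $S,S^+$ are tight in it, and its slab edges form a flow of value $r$.

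Push one unit along $Q$: add the edges of forward arcs and delete the edges of backward arcs. Then replace $e_l$ by $yv_{l+1}$. The edge $e_l$ has not been deleted, since $Q$ is simple and starts at $v_l$.

The slab edges again form a flow of value $r$, and degrees outside $M$ are unchanged. By Lemma 4.2 we have a cover. If the auxiliary edge $zv_{i+1}$ was introduced, it was deleted when $Q$ entered $\sigma$. This gives the required $J$.

Pushing one unit around a negative simple cycle in the same way would give a cover contained in $E$ and cheaper than $H$. This proves the claim.

Applying the claim to the paths that run backward along the lane shows that each $S_l$ is $l$-flexible.

**A potential.** Add an artificial arc of length $w(E)+1$ from every other vertex of $D$ to $\tau$. Let $\varphi(x)$ be the minimum, over paths from $x$ to $\tau$, of the largest length of a prefix, the empty prefix included. This is the minimum initial credit of energy problems [2].

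We have $\varphi\ge0$ and $\varphi(\tau)=0$. Removing a cycle from a walk does not increase its largest prefix, since cycles are nonnegative. Hence every arc $x\to y$ satisfies
$$\varphi(x)\le\max\{0,\ \operatorname{len}(x\to y)+\varphi(y)\}.\tag{2}$$
Put $\Delta=\varphi(\sigma)$. Define $\psi=\Delta$ on $S$, $\psi=\min\{\varphi,\Delta\}$ on $M$, and $\psi=0$ outside $S^+$.

By (2) for backward arcs, $\varphi$ does not increase along a flow path within $M$. So each flow path splits into three consecutive parts:

- an initial part, consisting of its first vertex and its vertices in $M$ with $\varphi>\Delta$;
- a possibly empty middle part, consisting of its vertices in $M$ with $0<\varphi\le\Delta$;
- a final part, consisting of the rest.

Let $R$ be the set of flow-path edges that join different parts, so $|R|\le2k$. Let $W$ be the set of flow-path edges within middle parts. The potential has two properties.

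(a) If $x\to y$ is in $W$, then $\psi(x)-\psi(y)\ge w(xy)$. This is (2) for the backward arc, as $\varphi(y)>0$.

(b) If $xy\in E\setminus(R\cup W)$, then $\psi(x)-\psi(y)\le w(xy)$ for both orderings of its ends. For an edge of $H$, the two values of $\psi$ are equal. For any other edge, either the forward arc $x\to y$ exists and (2) applies, or $\psi(y)=\Delta$, or $\psi(x)=0$.

Consider integral unit-capacity flows in $G\setminus R$ from the first vertices of the nonempty middle parts to their last vertices. The sum of $\psi(x)-\psi(y)$ over the arcs used is the same for all of them. By (a) and (b), $W$ maximizes the sum of $\psi(x)-\psi(y)-w(xy)$. So $W$ is the cheapest such flow, and $R\cup W\subseteq H$ is a block.

**Progress.** Applying (2) to the reverse of $e_i$ gives $\varphi(v_{i+1})\le\Delta$. Let $j$ be the least index with $i<j<L$ and $\varphi(v_j)=0$, or $j=L$ if there is none. Then $e_i,\dots,e_{j-1}\in R\cup W$.

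Suppose $j<L$. There is a simple path $Q$ from $v_j$ to $\tau$ whose prefixes all have length at most 0. It cannot use an artificial arc. Let $Y$ be a maximal $j$-flexible set containing $S_j$.

Suppose that $Y\subseteq S^+$. Then $d_H(Y)=r$, so each flow path leaves $Y$ once and never enters it. Hence no backward arc leaves $Y$. The first arc of $Q$ that leaves $Y$ therefore corresponds to an edge $yx\in E\setminus H$, with $y\in Y$ and $x\notin Y$. Apply the claim to the part $Q'$ of $Q$ before this arc. It gives a variant $J$ at $y$ with
$$w(J)+w(yx)\le w(H-e_j)+\operatorname{len}(Q')+w(yx)\le w(H-e_j).$$
This contradicts Lemma 4.5.

So $Y$ is a tight superset of $S$ that is not contained in $S^+$. By the choice of $S^+$, it has more terminals than $S$. ∎

**Proof of Theorem 4.4.** Since $H-e_0$ is not a cover, Lemma 4.1(3) gives a 0-flexible set, with $H-e_0$ as the variant at each of its vertices. Apply Lemma 4.6 repeatedly. The number of terminals grows each time, so at most $|T|$ blocks contained in $H$ cover the lane. By Lemma 4.3(2), $H$ is a union of at most $2k|T|$ lanes. ∎

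### 4.3 Algorithm and Analysis

After preprocessing, the algorithm does the following.

1. Compute all blocks, using one min-cost flow computation for each.
2. For every union of at most $2k|T|^2$ blocks, test whether it is a cover. This takes one minimum cut computation for each bipartition of $T$.
3. Return the cheapest cover found.

**Proof of Theorem 1.2.** The algorithm returns $H$, by Theorem 4.4. Preprocessing increases $N$ only polynomially, and there are $N^{O(k)}$ blocks. So the running time is $N^{O(k^2|T|^2)}$. ∎

**Proof of Theorem 1.1.** Compute the classes, and tabulate each $f_C$ on the subsets of $T_C$. Since $G$ itself is feasible, $G[C]$ covers $f_C$. Solve each of these Terminal Cover instances, and add the forced edges. The result is optimal by Theorem 3.1. Since $|T_C|\le qk4^k$, the running time is $N^{q^22^{O(k)}}$. ∎

## 5 Proof of Theorem 1.3

We reduce from 3-SAT with $m$ clauses, where no variable repeats within a clause. Under ETH, this problem has no $2^{o(m)}$-time algorithm [10]. The first step follows the idea of the hardness proof for tree augmentation [9]. The second uses a binary tree to reach many vertices with few faults, as in [1].

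**A covering problem.** For a variable with $o$ occurrences, create a cycle $u_0\dots u_{4o-1}$ of weight-1 edges, called *links*. The perfect matching containing $u_0u_1$ stands for true, and the other one for false. For $0\le a<o$, assign to the $a$-th occurrence the pair $\{u_{4a+1},u_{4a+2}\}$ if it is positive, and $\{u_{4a},u_{4a+1}\}$ if it is negative. A pair is matched to itself exactly when its literal is false.

The *group* of a clause consists of the $z\le6$ vertices of its pairs and a new *hub* vertex. Let $U$ be the set of all cycle vertices and hubs, and let $n_0$ be the number of cycle vertices. Let $\mathcal L$ consist of the groups and the single cycle vertices.

A set of $n_0/2$ links that meets every cycle vertex is a perfect matching. So the formula is satisfiable if and only if some set of $n_0/2$ links contains a link leaving each member of $\mathcal L$.

**The RSND instance.** All remaining edges have weight 0. Add a vertex $t$. Join each cycle vertex by 7 parallel edges to its hub, or to $t$ if it is in no group. Join each hub to $t$ by $7-z$ edges.

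For $S\subseteq U$, let $g(S)$ be $|S|$ plus the number of these edges leaving $S$. The function $g$ is additive over groups and ungrouped vertices. A set of $a$ cycle vertices has value $8a$. A group with $b$ of its cycle vertices removed has value $8+6b$. So $g(S)\ge8$ for nonempty $S$, with equality exactly when $S\in\mathcal L$.

Add a complete binary tree with root $s$ and depth $h=\lceil\log_2|U|\rceil$. Join every leaf to $t$ by two edges. Join every vertex of $U$ to a leaf of its own by one edge. The demand is $(s,t,k)$ with $k=h+10$.

**Correctness.** Let $\delta(A)$ be a bond with $s\in A$ and $t\notin A$, and put $S=A\cap U$. If $S=\emptyset$, the bond contains no link.

Otherwise, let $b$ be the number of leaves in $A$. The component of $s$ in the tree restricted to $A$ reaches a leaf, so it has at least $h$ internal nodes. Hence at least $h+1-b$ tree edges leave $A$. The bond also contains $2b$ edges from leaves to $t$, and at least $|S|-b$ edges from $S$ to leaves. Its number of weight-0 edges is therefore at least
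$$(h+1-b)+2b+(|S|-b)+(g(S)-|S|)=h+1+g(S).$$
This is at least $k$ unless $S\in\mathcal L$, in which case it is $k-1$.

Conversely, let $S\in\mathcal L$. Let $A$ consist of $S$ and the tree path from $s$ to the leaf of one vertex of $S$. Then $\delta(A)$ is a bond with exactly $k-1$ edges of weight 0, and it contains a link.

By Lemma 2.2, the weight-0 edges together with a set $J$ of links are feasible exactly when $J$ contains a link leaving each member of $\mathcal L$. So the optimum is at most $n_0/2$ if and only if the formula is satisfiable.

Finally, $N=O(m)$, $k=O(\log N)$ and $2^k=O(m)$. An algorithm with running time $N^{O(2^{(1-\varepsilon)k})}$ would decide the formula in time $2^{O(m^{1-\varepsilon}\log m)}=2^{o(m)}$. ∎
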